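\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={140mm,220mm},centering]{geometry}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\from}{\colon}
\newcommand{\sub}{\subseteq}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ing}{\mathrm{I}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{im}
\newenvironment{slogan}{\begin{center}\itshape}{\end{center}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
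\newtheorem{remark}[thm]{Remark}

\title{Dual vector spaces and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Every nonzero vector space has a nonzero linear functional. We prove that
over ZF, this statement is equivalent to the axiom of choice, answering a
question of Morillon. We deduce that Ingleton's theorem, the non-Archimedean
Hahn--Banach theorem, is also equivalent to the axiom of choice, answering a
question asked by van Rooij in 1992. The proof is phrased using Leinster's
description of the elements of a double dual as integration operators,
analogous to ultrafilters. We also find the exact strength of both
statements in set theory with atoms. Finally, we show that the field must be
allowed to vary: there is a model of ZF in which countable choice fails, the
reals can be well-ordered, and both statements hold over all well-orderable
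fields.
\end{abstract}

\tableofcontents

\begin{quote}
\emph{Give me a place to stand, and I will move the earth.}
\end{quote}
---attributed to Archimedes

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The usual way to find a nonzero functional on a vector space is to choose a
basis. This looks extravagant. Ultrafilters, and bounded functionals on real
normed spaces, can be had for much less than the axiom of choice, and one
might expect the same of linear functionals. We show that the whole axiom is
needed.

For a field $k$, write $\D(k)$ for the statement that every nonzero
$k$-vector space has a nonzero linear functional. Morillon~\cite{MorLE}
asked two questions about it in ZF. Does the truth of $\D(k)$ for all $k$
imply the axiom of choice? Does its truth for some particular $k$? Earlier,
van Rooij~\cite{Rooij} had asked whether the axiom of choice follows from
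Ingleton's theorem~\cite{Ingl}, which is the Hahn--Banach theorem over
spherically complete non-Archimedean fields.

We phrase the argument using an idea from Leinster's paper on codensity
monads~\cite{Lein}. He regards an ultrafilter as an operator that integrates
functions with values in any finite set, and an element of a double dual as
an operator that integrates functions with values in any finite-dimensional
vector space. The feature that matters here is that integration is
\emph{natural}: it requires neither an enumeration of the finite set nor a
basis of the vector space. A single operator can therefore make choices in
infinitely many places at once. Leinster assumes the axiom of choice
throughout. Without it, his analogy continues as follows
(Section~\ref{sec:int}):
\begin{center}
\begin{tabular}{ll}
ultrafilters containing a filter & means on a filter \\
the ultrafilter lemma & $\D(k)$ \\
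integration in finite sets & integration in finite-dimensional affine spaces \\
choice for finite sets & choice for finite-dimensional affine spaces.
\end{tabular}
\end{center}

Choice for finite sets is a weak principle. But the right-hand column has a
parameter, the field, and
\begin{slogan}
every set lies on a line, over a suitable field.
\end{slogan}
Treat the elements of the set as indeterminates, and declare their
differences to be scalars. Any point of the resulting line is a rational
function, and it mentions a finite, nonzero number of the elements. From
this we deduce in Section~\ref{sec:diff} that
\begin{slogan}
the axiom of choice holds if and only if\\
every nonzero vector space has a nonzero dual.
\end{slogan}
It is enough to consider fields of any one characteristic, or real closed
fields, or algebraically closed fields. Section~\ref{sec:ing} then answers
van Rooij's question:
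\begin{slogan}
Ingleton's theorem is equivalent to the axiom of choice.
\end{slogan}
This remains true if trivial absolute values are excluded. In set theory
with atoms, both implications are known to fail, and in
Section~\ref{sec:atoms} we identify the principle that takes the place of
the axiom of choice.

For Morillon's second question we have to construct integration operators
where the axiom of choice is false. Section~\ref{sec:cohen} does this in
Cohen's model and its higher analogues, and Section~\ref{sec:fixed} draws
the conclusion:
\begin{slogan}
$\D(k)$ for all well-orderable fields $k$ does not imply countable choice.
\end{slogan}
The model can be arranged so that $\R$, $\mathbb{C}$ and $\Q_p$ are
well-orderable. So for each of these fields, as for $\Q$, the answer to the
second question is no.

\paragraph*{History and related work}
Vector spaces with zero dual go back to L\"auchli~\cite{Lauc}. Several
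stronger statements of linear algebra are known to imply the axiom of choice
in ZF. Bleicher~\cite{Blei} treated the existence of complements, and
Blass~\cite{Blas} the existence of bases. Blass's theorem has recently been
sharpened twice: Fernandes, Mezabarba and Rodrigues~\cite{FMR} removed the
axiom of foundation, and Guo~\cite{Guo} showed that in ZF any one fixed
field suffices. Corollary~\ref{cor:con} shows that the analogue of Guo's
theorem for functionals fails even over $\Q$ and $\R$.

Tachtsis~\cite{Tach} derived the axiom of choice from the assumption that,
given any family of nonzero vector spaces, one can simultaneously choose a
nonzero functional on each. That assumption has a choice function built into
it. Applying $\D(k)$ to the direct sum does not supply one, since the
functional obtained may vanish on all summands but one.

The principle $\D(k)$ itself was studied by Morillon~\cite{MorLF,MorLE}, to
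whom Lemma~\ref{lemma:mean} is due. She showed that $\D(\mathbb{F}_2)$
implies choice for pairs and that $\D(\Q)$ implies choice for ordered sets
isomorphic to $\mathbb{Z}$. These results are forerunners of
Proposition~\ref{propn:affine}. Howard and Tachtsis~\cite{HoTa} proved that
the ultrafilter lemma implies $\D(k)$ for finite $k$, and that in set theory
with atoms, $\D(k)$ for all $k$ does not imply choice.
Morillon~\cite{MorMC} extended the latter result to Ingleton's theorem. I
know of no earlier answer to the questions in ZF.

The device of reading off a finite set of indeterminates from a rational
function is Blass's. He used a subfield of functions invariant under
scaling, whereas we use translation. Fields generated by differences of
indeterminates also occur in Rovinsky's work on semilinear representations
of infinite symmetric groups~\cite{Rovi}, where they give rise to non-split
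extensions. Our use of continuity in Cohen's model follows Halpern and
L\'evy~\cite{HaLe}. Where their proof of the ultrafilter lemma needs a
partition theorem, we use an inclusion--exclusion identity, of the kind
underlying Hoeffding's decomposition of a function of several
variables~\cite{Hoef}.

\paragraph*{Notation}
We work in ZF unless otherwise stated, and write ZFA for its variant with
atoms. The dual of a vector space $V$ is $V^*$. A \demph{multiple choice
function} for a family $(X_i)_{i \in I}$ of nonempty sets assigns to each
$i$ a nonempty finite subset of $X_i$, and $\MC$ is the statement that every
such family has one. We use the following classical result (\cite{Jech},
Theorem~9.1): in ZF, the axiom of choice is equivalent to $\MC$, and also to
the statement that every linearly ordered set can be well-ordered.

\section{Integration in affine spaces}
\label{sec:int}

Recall how the ultrafilter lemma gives a choice function for a family of
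nonempty finite sets. One puts a suitable ultrafilter on the set of finite
partial choice functions, and in each of the finite sets, one takes the
element chosen by almost all of them. Here we carry out the linear version
of this argument. Fix a field $k$.

\begin{defn}
Let $\mathscr{F}$ be a proper filter on a set $Y$. A \demph{mean} on
$\mathscr{F}$ is a linear map $\mu \from k^Y \to k$ such that $\mu(1) = 1$
and $\mu(f) = 0$ whenever $f$ vanishes on some member of $\mathscr{F}$.
\end{defn}

\begin{lemma}[Morillon] \label{lemma:mean}
If $\D(k)$ holds then every proper filter has a mean.
\end{lemma}

\begin{proof}
The functions vanishing on some member of $\mathscr{F}$ form a proper ideal
$J$ of the algebra $k^Y$. Applying $\D(k)$ to $k^Y/J$ gives a linear map
$\xi \from k^Y \to k$ vanishing on $J$, and a function $g$ with
$\xi(g) \neq 0$. Put $\mu(f) = \xi(gf)/\xi(g)$.
\end{proof}

The space $k^Y$ is the dual of the free vector space on $Y$. So a mean is an
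element of a double dual, and we can integrate against it. The first part of
the next lemma is a case of Proposition~7.1 of~\cite{Lein}.

\begin{lemma} \label{lemma:int}
Let $\mu$ be a mean on a proper filter $\mathscr{F}$ on $Y$. Let $V$ be a
finite-dimensional vector space and $f \from Y \to V$ a function.
\begin{enumerate}
\item There is a unique element $\int_Y f \,d\mu$ of $V$ such that
$\beta\bigl(\int_Y f \,d\mu\bigr) = \mu(\beta \circ f)$ for all
$\beta \in V^*$.
\item If $Z$ is an affine subspace of $V$ with $f^{-1}Z \in \mathscr{F}$,
then $\int_Y f \,d\mu \in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\beta \mapsto \mu(\beta \circ f)$ is an element of $V^{**}$, and
the canonical map $V \to V^{**}$ is an isomorphism. This proves~(i).

For~(ii), suppose that $\beta \in V^*$ has constant value $c$ on $Z$. Then
$\beta \circ f - c$ vanishes on a member of $\mathscr{F}$, so
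$\beta(\int f \,d\mu) = \mu(c) = c$. Since $Z$ is cut out by such equations
$\beta = c$, the result follows. Both parts use only finite-dimensional
linear algebra, which needs no choice.
\end{proof}

\begin{propn} \label{propn:affine}
Assume $\D(k)$. Let $(V_i)_{i \in I}$ be a family of finite-dimensional
$k$-vector spaces, and $(Z_i)_{i \in I}$ a family of nonempty affine
subspaces $Z_i \sub V_i$. Then $\prod_{i \in I} Z_i$ is nonempty.
\end{propn}

\begin{proof}
Let $Y$ be the set of functions $y$ whose domain is a finite subset of $I$
and which satisfy $y(i) \in Z_i$ wherever defined. Let $Y_i$ be the set of
those defined at $i$. Any finitely many of the sets $Y_i$ have a common
element, so they generate a proper filter on $Y$. Take a mean $\mu$ on it.
Define $e_i \from Y \to V_i$ by $e_i(y) = y(i)$ if $y \in Y_i$, and
$e_i(y) = 0$ otherwise. By Lemma~\ref{lemma:int},
\[
\biggl( \int_Y e_i \,d\mu \biggr)_{i \in I} \in \prod_{i \in I} Z_i.
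\qedhere
\]
\end{proof}

This argument would not let us choose a nonzero vector in each $V_i$,
because an integral of nonzero vectors can be zero. We must therefore encode
an arbitrary choice problem using affine conditions only.

\section{The field of differences}
\label{sec:diff}

Let $F$ be a field, and let $(X_i)_{i \in I}$ be a family of pairwise
disjoint nonempty sets, with union $X$. Write $L = F(X)$ for the field of
rational functions with the elements of $X$ as indeterminates.

\begin{defn}
The \demph{field of differences} of $(X_i)$ over $F$ is the subfield $K$ of
$L$ generated by $F$ and the elements $x' - x$, where $x$ and $x'$ belong to
the same set $X_i$.
\end{defn}

It costs little to allow algebraic extensions. So let $L'$ be an algebraic
extension of $L$, and let $K'$ be a subfield of $L'$ that contains $K$ and
is algebraic over it. (For the main theorem, $K' = K$ and $L' = L$.)

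Every $z \in L$ can be written as a fraction in lowest terms, with numerator
and denominator unique up to a common factor in $F$. This uses only unique
factorization of polynomials in finitely many variables. Let $\var(z)$ be
the set of indeterminates occurring in that fraction. More generally, for
$z \in L'$, let $\var(z)$ be the union of the sets $\var(c)$ over the
coefficients $c$ of the monic minimal polynomial of $z$ over $L$. Then
$\var(z)$ is a finite subset of $X$, defined without making any choices, and
$z$ is algebraic over $F(\var(z))$.

For $i \in I$, put
\[
Z_i = x + K', \qquad V_i = K'x + K',
\]
where $x \in X_i$. These subsets of $L'$ do not depend on $x$, since $K'$
contains the differences of elements of $X_i$. Thus, $Z_i$ is an affine line
in the finite-dimensional $K'$-vector space $V_i$, and it contains the whole
of $X_i$.

\begin{lemma} \label{lemma:var}
If $z \in Z_i$ then $\var(z) \cap X_i \neq \emptyset$.
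\end{lemma}

\begin{proof}
Take $x \in X_i$, and let $M$ be the subfield of $L$ generated over $F$ by
\[
T = \{ x' - x : x' \in X_i,\ x' \neq x \} \cup (X \setminus X_i).
\]
The set $T \cup \{x\}$ is obtained from $X$ by an invertible linear change
of variables, so it is algebraically independent over $F$. Hence $x$ is
transcendental over $M$.

We have $K \sub M$, so the element $z - x$ of $K'$ is algebraic over $M$. If
$\var(z)$ were disjoint from $X_i$ then $F(\var(z)) \sub M$, so $z$ would be
algebraic over $M$ too. Then so would $x = z - (z - x)$, a contradiction.
\end{proof}

\begin{propn} \label{propn:mc}
If $\D(K')$ holds then $(X_i)_{i \in I}$ has a multiple choice function.
\end{propn}

\begin{proof}
By Proposition~\ref{propn:affine}, there is an element $(z_i)$ of
$\prod_i Z_i$. By Lemma~\ref{lemma:var}, $i \mapsto \var(z_i) \cap X_i$ is a
multiple choice function.
\end{proof}

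We can now answer Morillon's first question.

\begin{thm} \label{thm:main}
Let $F$ be a field. The following are equivalent:
\begin{enumerate}
\item the axiom of choice
\item for every vector space $V$ over every field, the canonical map
$V \to V^{**}$ is injective
\item $\D(k)$ holds for every field $k$
\item $\D(k)$ holds for every field $k$ containing $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is standard, and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. Assume~(iv). Any
family of nonempty sets can be made disjoint by replacing $X_i$ with
$\{i\} \times X_i$. Applying Proposition~\ref{propn:mc} to its field of
differences over $F$ proves $\MC$, and hence the axiom of choice.
\end{proof}

In the proof of Theorem~7.8 of~\cite{Lein}, it is shown using the axiom of
choice that the dualization functor $\Vect_k^{\mathrm{op}} \to \Vect_k$ is
monadic. The use is unavoidable:

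\begin{cor}
Dualization is monadic over every field if and only if the axiom of choice
holds.
\end{cor}

\begin{proof}
A monadic functor reflects isomorphisms. So if dualization is monadic and
$V^* = 0$, then $0 \to V$ is an isomorphism. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark} \label{rmk:explicit}
To obtain a multiple choice function for $(X_i)$, we need a functional on
just one $K$-vector space, namely $L$. Given a nonzero $K$-linear map
$L \to K$, normalize it as in Lemma~\ref{lemma:mean} to obtain one, $\phi$,
with $\phi(1) = 1$. For $x, x' \in X_i$ we have $\phi(x' - x) = x' - x$, so
the point
\[
z_i = x - \phi(x) \in x + K
\]
is independent of $x \in X_i$, and Lemma~\ref{lemma:var} applies. In
probabilistic language, random variables that differ by a constant become
equal when their means are subtracted.
\end{remark}

Much smaller classes of fields will do. To see this, we use the fact that in
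ZF every ordered field has a real closure~\cite{Sand}.

\begin{thm} \label{thm:closed}
Each of the following is equivalent to the axiom of choice:
\begin{enumerate}
\item $\D(k)$ holds for every real closed field $k$
\item $\D(k)$ holds for every algebraically closed field $k$ of
characteristic zero.
\end{enumerate}
\end{thm}

\begin{proof}
Assuming~(i) or~(ii), we show that any linearly ordered set $S$ can be
well-ordered. Let $I$ consist of the maps from an ordinal to $S$ that are
injective but not surjective. This is a set, by Hartogs's theorem. It is
linearly ordered lexicographically, with each sequence preceding its proper
extensions. Put $X_i = \{i\} \times (S \setminus \im i)$. The union $X$ of
these sets is a subset of $I \times S$, so is linearly ordered too.

Take $F = \Q$. Order the monomials in $X$ by comparing their exponents at
the greatest indeterminate where they differ, and call a polynomial positive
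if its leading coefficient is positive. This makes $L = \Q(X)$ an ordered
field. Let $L'$ be its real closure in case~(i), and the result of adjoining
$\sqrt{-1}$ to its real closure in case~(ii). Let $K'$ consist of the
elements of $L'$ algebraic over $K$. Then $K'$ is real closed or
algebraically closed, respectively.

By Proposition~\ref{propn:mc}, $(X_i)$ has a multiple choice function.
Taking least elements gives a function $c$ on $I$ with
$c(i) \in S \setminus \im i$. Define
$s_\alpha = c\bigl((s_\beta)_{\beta < \alpha}\bigr)$ recursively, for as
long as $S$ is not exhausted. By Hartogs's theorem the recursion stops, and
it well-orders $S$.
\end{proof}

\section{Ingleton's theorem}
\label{sec:ing}

The real Hahn--Banach theorem follows from the ultrafilter lemma, so is
strictly weaker than the axiom of choice~\cite{HaLe}. In this section we
show that its non-Archimedean counterpart behaves differently.

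By a \demph{valued field} we mean a field $k$ with a real-valued absolute
value satisfying $|c + c'| \leq \max(|c|, |c'|)$. It is \demph{spherically
complete} if every nonempty chain of closed balls has nonempty intersection.
A \demph{seminorm} on a $k$-vector space $V$ is a function
$\norm{\cdot} \from V \to [0, \infty)$ such that
\[
\norm{0} = 0, \qquad
\norm{cv} = |c| \, \norm{v} \quad (c \neq 0), \qquad
\norm{v + w} \leq \max(\norm{v}, \norm{w}).
\]
An \demph{extended seminorm} may also take the value $\infty$. A linear
functional $f$ on a subspace of $V$ is \demph{contractive} if
$|f(v)| \leq \norm{v}$ throughout that subspace.

For a spherically complete field $k$, \demph{Ingleton's theorem} $\Ing(k)$
states that every contractive functional on a subspace of a seminormed
$k$-vector space extends to a contractive functional on the whole space. We
recall its proof~\cite{Ingl}, in a form that will be needed later.

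\begin{lemma}[Ingleton] \label{lemma:wo}
Let $k$ be spherically complete, let $V$ be a $k$-vector space with an
extended seminorm, and suppose given well-orderings of $k$ and $V$. Then
every contractive functional $f$ on a subspace $U$ has a contractive
extension to $V$, defined canonically from these data.
\end{lemma}

\begin{proof}
Let $w$ be the first element of $V \setminus U$, if there is one, and
consider the sets
\[
\{ c \in k : |c - f(u)| \leq \norm{w - u} \} \qquad (u \in U).
\]
Each is a point, a closed ball or the whole of $k$. Any two of them meet,
since $|f(u) - f(u')| \leq \max(\norm{w - u}, \norm{w - u'})$, and so by the
ultrametric inequality they form a chain. Let $c$ be the first element of
their intersection. Putting $f(w) = c$ gives a contractive extension to
$U + kw$. Continue by transfinite recursion, taking unions at limit stages.
\end{proof}

Any field $k$ is spherically complete under the \demph{trivial} absolute
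value, in which $|c| = 1$ for all $c \neq 0$. Giving all nonzero vectors
norm $1$, we see that $\Ing(k)$ then implies $\D(k)$. But in analysis the
trivial absolute value is usually excluded, so we give an argument that
avoids it.

Let $k((t))$ be the field of formal Laurent series, where a series of order
$n$ has absolute value $2^{-n}$. It is spherically complete, provably in ZF.
Indeed, a closed ball is specified by prescribing all coefficients below
some degree, the balls in a chain prescribe them consistently, and any
remaining coefficients can be taken to be zero.

\begin{lemma} \label{lemma:laurent}
For any field $k$, Ingleton's theorem for Banach spaces over $k((t))$
implies $\D(k)$.
\end{lemma}

\begin{proof}
Let $v$ be a nonzero element of a $k$-vector space $V$. The formal Laurent
series with coefficients in $V$ form a Banach space $V((t))$ over $k((t))$,
where again a series of order $n$ has norm $2^{-n}$. The functional
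$cv \mapsto c$ on $k((t))v$ is contractive, so it extends to a functional
$\phi$ on $V((t))$. The map sending $w \in V$ to the constant term of
$\phi(w)$ is $k$-linear and takes $v$ to $1$.
\end{proof}

\begin{thm} \label{thm:ing}
The following are equivalent:
\begin{enumerate}
\item the axiom of choice
\item $\Ing(k)$ holds for every spherically complete field $k$
\item Ingleton's theorem holds for Banach spaces over every field of formal
Laurent series.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lemma:wo} gives (i)$\Rightarrow$(ii), and (iii) is a special case
of~(ii). Lemma~\ref{lemma:laurent} and Theorem~\ref{thm:main} give
(iii)$\Rightarrow$(i).
\end{proof}

\section{Set theory with atoms}
\label{sec:atoms}

In ZFA, multiple choice is strictly weaker than choice~\cite{Levy}. However,
Propositions~\ref{propn:affine} and~\ref{propn:mc} remain valid there, with
the same proofs, and they determine the exact strength of our statements.

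For a prime $p$, let $\MC(p)$ assert that every family of nonempty sets has
a multiple choice function whose values have cardinality not divisible by
$p$. Write $\MC(0)$ for $\MC$. The `if' part of the next result is
known~\cite{MorLF,HoTa,MorMC}; we include the short argument.

\begin{thm}[ZFA] \label{thm:zfa}
Let $p$ be zero or a prime. Then $\D(k)$ holds for all fields $k$ of
characteristic $p$ if and only if $\MC(p)$ holds.
\end{thm}

\begin{proof}
For `only if', take a family $(X_i)$ of nonempty sets, which we may assume
disjoint. Proposition~\ref{propn:mc}, with $F$ the prime field, gives
nonempty finite subsets $S_i \sub X_i$. If $p = 0$, we are done. Otherwise,
Proposition~\ref{propn:affine} gives a family of functions
$w_i \from S_i \to \mathbb{F}_p$, each with sum $1$. Then
$\sum_{c \in \mathbb{F}_p} c \cdot \# w_i^{-1}(c) = 1$, so some fibre
$w_i^{-1}(c)$ has cardinality not divisible by $p$. Select the one for which
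$c \in \{0, \ldots, p - 1\}$ is least.

For `if', let $v$ be a nonzero element of a $k$-vector space $V$. By $\MC$,
the set $V$ is the union of a well-ordered family of finite
sets~\cite{Levy}. Hence there is a continuous increasing chain of subspaces
$V_\alpha$ from $kv$ to $V$, with each $V_{\alpha + 1}/V_\alpha$
finite-dimensional. Every functional $f$ on $V_\alpha$ has an extension to
$V_{\alpha + 1}$. By $\MC(p)$, we can assign to each pair $(\alpha, f)$ a
finite set of such extensions whose cardinality is invertible in $k$. Their
average is again an extension. The functional $cv \mapsto c$ now extends to
$V$ by transfinite recursion.
\end{proof}

\begin{cor}[ZFA]
The following are equivalent:
\begin{enumerate}
\item $\Ing(k)$ holds for every spherically complete field $k$
\item $\D(k)$ holds for every field $k$
\item $\MC(p)$ holds for every prime $p$.
\end{enumerate}
\end{cor}

\begin{proof}
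Lemma~\ref{lemma:laurent} gives (i)$\Rightarrow$(ii), and
Theorem~\ref{thm:zfa} gives (ii)$\Rightarrow$(iii). That
(iii)$\Rightarrow$(i) in ZFA is a theorem of Morillon~\cite{MorMC}.
\end{proof}

\section{Integration in Cohen's model}
\label{sec:cohen}

The field of differences depends on the family from which we wish to choose.
To show that this dependence is essential, we need a model in which choice
fails but integration is still possible. First we review the model, then we
construct an integration operator in it.

Start from a ground model satisfying the axiom of constructibility, written
as $\LL$, and fix an infinite regular cardinal $\kappa$ there. Force with
the partial functions $\kappa \times \kappa \to 2$ of cardinality less than
$\kappa$. A generic filter $G$ gives distinct sequences
$a_\xi \in 2^\kappa$ ($\xi < \kappa$), the rows of $\bigcup G$. Put
\[
A = \{ a_\xi : \xi < \kappa \}, \qquad N_\kappa = \LL(A).
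\]
Thus, $N_\kappa$ is the smallest inner model of ZF in $\LL[G]$ having $A$ as
an element, and $N_\omega$ is Cohen's basic model. By the construction of
$\LL(A)$, each of its elements is definable in it from $A$, finitely many
elements of $A$, and ordinals.

For $a \in 2^\kappa$ and $\alpha < \kappa$, write $a|\alpha \in 2^\kappa$
for the sequence that agrees with $a$ below $\alpha$ and is zero from
$\alpha$ onwards. Let $Q \sub 2^\kappa$ be the set of eventually zero
sequences. The forcing adds no sequences of ordinals of length less than
$\kappa$, so $Q$ belongs to $\LL$. By genericity, $A$ is \demph{dense}: for
all $q \in 2^\kappa$ and $\alpha < \kappa$, there are infinitely many
$a \in A$ with $a|\alpha = q|\alpha$.

The following continuity lemma is standard (compare~\cite{HaLe}).

\begin{lemma} \label{lemma:cont}
Let $\theta$ be a formula whose parameters are $A$ and ordinals. Let
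$a_1, \ldots, a_n$ be distinct elements of $A$ such that
$\theta(a_1, \ldots, a_n)$ holds in $N_\kappa$. Then there is
$\alpha < \kappa$ such that $\theta(b_1, \ldots, b_n)$ holds in $N_\kappa$
whenever $b_i \in A$ and $b_i|\alpha = a_i|\alpha$ for all $i$.
\end{lemma}

\begin{proof}
Let $\xi_1, \ldots, \xi_n$ be the indices of the given rows, and take
$p \in G$ forcing the statement. Permutations of the rows act on the forcing
and fix the canonical name for $A$. The restriction $p_0$ of $p$ to the rows
$\xi_i$ already forces the statement: for given any extension $p_1$ of
$p_0$, some permutation fixing the $\xi_i$ moves the other rows of $p$ away
from those of $p_1$, making $p$ compatible with $p_1$.

Choose $\alpha$ greater than all the columns mentioned by $p_0$, and so
large that the sequences $a_i|\alpha$ are distinct. Any $b_1, \ldots, b_n$
as in the statement are then distinct rows, say with indices $\eta_i$. A
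permutation taking each $\xi_i$ to $\eta_i$ takes $p_0$ to a condition in
$G$, which forces the statement for these rows.
\end{proof}

In particular, the infinite set $A$ has no countably infinite subset in
$N_\kappa$. For an injective sequence in $A$ would be definable from $A$,
ordinals and the members of some finite set $E \sub A$. So would each of its
terms, and for a term outside $E$ this contradicts continuity and density.
Hence countable choice fails in $N_\kappa$.

From now on we work inside $N_\kappa$. Fix a spherically complete field $k$
whose underlying set is an ordinal. Fix also a finite set $E \sub A$, call a
set \demph{definable} if it is definable from $A$, the elements of $E$ and
ordinals, and suppose $E$ large enough that the valued field $k$ is
definable. As usual for ordinal definability, the definable sets form a
class with a definable well-ordering. All elements of $k$ and of $Q$ are
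definable.

Put $B = A \setminus E$, ordered lexicographically. We will integrate over
the set $Y$ of all functions $B \to \kappa$, with respect to the filter
generated by the nonempty sets
\[
Y_\alpha = \{ y \in Y : y(b) \geq \alpha \text{ for all } b \in B \}
\qquad (\alpha < \kappa).
\]
One should think of $y \in Y$ as prescribing an approximation
\[
b^y = b|y(b) \in Q
\]
to each $b \in B$. The space $k^Y$ has an extended seminorm,
\[
\norm{f} = \inf_{\alpha < \kappa} \, \sup_{y \in Y_\alpha} |f(y)|.
\]

For a finite subset $s = \{ b_1 < \cdots < b_n \}$ of $B$, let $C_s$ be the
set of functions $Y \to k$ of the form
\[
y \longmapsto h(b_1^y, \ldots, b_n^y),
\]
where $h \from Q^n \to k$ is definable. Then $C_s$ is a linear subspace of
$k^Y$, the space $C_\emptyset$ consists of the constants, and
$C_t \sub C_s$ whenever $t \sub s$. The well-ordering of the definable
functions $h$ induces a well-ordering of $C_s$, simultaneously for all $s$.
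Our integrands will be the elements of the directed union
$C = \bigcup_s C_s$.

\begin{propn} \label{propn:integral}
There is a contractive linear functional $\int_Y \from C \to k$ such that
$\int_Y 1 = 1$.
\end{propn}

\begin{proof}
We define contractive functionals $I_s \from C_s \to k$, with $I_s$
extending $I_t$ whenever $t \sub s$, by recursion on the cardinality of $s$.
Let $I_\emptyset$ send each constant function to its value.

Let $s$ be nonempty, and suppose that $I_t$ has been defined for all
$t \subsetneq s$. We claim that for any functions $f_t \in C_t$
($t \subsetneq s$), with sum $f$,
\begin{equation} \label{eq:glue}
\biggl| \sum_{t \subsetneq s} I_t(f_t) \biggr| \leq \norm{f}.
\end{equation}
Take a real number $r > \norm{f}$ (if $\norm{f} = \infty$, there is nothing
to prove), and $\alpha < \kappa$ such that $|f| \leq r$ on $Y_\alpha$. For
$u \sub s$, define a linear operator $R_u$ on $k^Y$ by
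$(R_u g)(y) = g(y')$, where $y'$ is obtained from $y$ by resetting its
values on $s \setminus u$ to $\alpha$. These operators have three
properties.

First, $|R_u f| \leq r$ on $Y_\alpha$, since $y \in Y_\alpha$ implies
$y' \in Y_\alpha$.

Second, $R_u$ maps $C_t$ into $C_{t \cap u}$ for all $t \sub s$. Indeed, for
$b \in t \setminus u$ it replaces the argument $b^y$ by the constant
$b|\alpha$, and this constant is definable because it belongs to $Q$.

Third, if $t \subsetneq s$ and $b \in s \setminus t$ then
$R_u f_t = R_{u \cup \{b\}} f_t$ for all $u$. So the terms of
$\sum_{u \sub s} (-1)^{\#(s \setminus u)} R_u f_t$ cancel in pairs. Since
$R_s$ is the identity, this gives
\[
f_t = \sum_{u \subsetneq s} \varepsilon_u R_u f_t,
\qquad \text{where } \varepsilon_u = (-1)^{\#(s \setminus u) + 1}.
\]

By the second property, the last equation is an identity in $C_t$, and
\[
I_t(R_u f_t) = I_{t \cap u}(R_u f_t) = I_u(R_u f_t)
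\]
for all $t, u \subsetneq s$. Applying $I_t$ to the identity and summing over
$t$, we obtain
\[
\sum_{t \subsetneq s} I_t(f_t)
= \sum_{u \subsetneq s} \varepsilon_u I_u(R_u f).
\]
By the first property, each term on the right has absolute value at most
$r$. By the ultrametric inequality, so does their sum. This
proves~\eqref{eq:glue}.

Taking $f = 0$ in~\eqref{eq:glue} shows that
$\sum_t f_t \mapsto \sum_t I_t(f_t)$ is a well-defined linear functional on
the subspace $\sum_{t \subsetneq s} C_t$ of $C_s$, and the general case
shows that it is contractive. Let $I_s$ be the extension provided by
Lemma~\ref{lemma:wo}. That extension is canonical, so the recursion involves
no choices. Finally, let $\int_Y$ be the union of the functionals $I_s$.
\end{proof}

\section{Fixed fields}
\label{sec:fixed}

We now use this integral to produce functionals on an arbitrary vector space
in $N_\kappa$. The idea is as follows. Every vector is a definable function
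of finitely many elements of $B$. Formally substituting elements of $Q$ for
them gives a well-orderable vector space, on which functionals are easy to
find. Integrating over better and better approximations then takes us back
to the original space.

\begin{propn} \label{propn:one}
The following holds in $N_\kappa$. Let $k$ be a well-orderable spherically
complete field, $V$ a seminormed $k$-vector space, and $v \in V$ with
$\norm{v} = 1$. Then there is a contractive functional $\phi$ on $V$ with
$\phi(v) = 1$.
\end{propn}

\begin{proof}
We may assume that the underlying set of $k$ is an ordinal. Choose a finite
set $E \sub A$ so that the valued field $k$, the seminormed space $V$ and
the vector $v$ are all definable, and adopt the notation of
Section~\ref{sec:cohen}.

An \demph{$n$-ary term} is a definable function $\tau \from B^n \to V$. We
regard $v$ as a nullary term. Every element of $V$ is $\tau(\mathbf{b})$ for
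some term $\tau$ and tuple $\mathbf{b}$ in $B$. To see this, take a
definition of the element and let its parameters from $B$ vary, assigning
the value $0$ whenever the definition fails to specify an element of $V$.

\emph{Step 1: formal substitution.}
Let $W$ be the vector space with a basis of symbols $[\tau, \mathbf{q}]$,
one for each $n \geq 0$, $n$-ary term $\tau$ and $\mathbf{q} \in Q^n$. For a
finite set $S \sub 2^\kappa$, call a map $g \from S \to B$
\demph{$\alpha$-close} if $g(q)|\alpha = q|\alpha$ for all $q \in S$. Given
$w = \sum_j c_j [\tau_j, \mathbf{q}_j]$ in $W$, take a finite set $S \sub Q$
containing the entries of all the tuples $\mathbf{q}_j$, and put
\[
\norm{w} = \inf_{\alpha < \kappa} \, \sup_g \,
\Bigl\lVert \sum_j c_j \tau_j(g \mathbf{q}_j) \Bigr\rVert,
\]
where $g$ ranges over the $\alpha$-close maps $S \to B$ and acts on tuples
entrywise. By density, an $\alpha$-close map extends to an $\alpha$-close
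map on any larger finite set. So $\norm{w}$ is independent of $S$, and by
using a common $S$ for two vectors, we see that it defines an extended
seminorm on $W$. The symbol $[v]$ has seminorm $1$.

The space $W$ and its extended seminorm are definable, and $W$ has a
definable well-ordering. So Lemma~\ref{lemma:wo} gives a \emph{definable}
contractive functional $\psi \from W \to k$ with $\psi[v] = 1$.

\emph{Step 2: approximation.}
For an $n$-ary term $\tau$ and $\mathbf{b} = (b_1, \ldots, b_n) \in B^n$,
define $f_{\tau, \mathbf{b}} \from Y \to k$ by
\[
f_{\tau, \mathbf{b}}(y) = \psi[\tau, \mathbf{b}^y],
\qquad \text{where } \mathbf{b}^y = (b_1^y, \ldots, b_n^y).
\]
Since $\psi$ and $\tau$ are definable, $f_{\tau, \mathbf{b}} \in C$. We
claim that for every finite linear combination,
\begin{equation} \label{eq:approx}
\Bigl\lVert \sum_j c_j f_{\tau_j, \mathbf{b}_j} \Bigr\rVert
\leq
\Bigl\lVert \sum_j c_j \tau_j(\mathbf{b}_j) \Bigr\rVert.
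\end{equation}
Let $r$ be a rational number greater than the right-hand side, and let
$s \sub B$ be the set of entries of the tuples $\mathbf{b}_j$. The objects
$c_j$, $\tau_j$ and $r$ are definable, so we can apply
Lemma~\ref{lemma:cont} to the elements of $E \cup s$, leaving those of $E$
unchanged. This gives $\alpha < \kappa$ such that
\[
\Bigl\lVert \sum_j c_j \tau_j(g \mathbf{b}_j) \Bigr\rVert < r
\]
for all $\alpha$-close maps $g \from s \to B$.

Now let $y \in Y_\alpha$, so that $b^y|\alpha = b|\alpha$ for all $b \in s$.
If $g'$ is an $\alpha$-close map on $\{ b^y : b \in s \}$ then
$b \mapsto g'(b^y)$ is an $\alpha$-close map on $s$. Hence the element
$w = \sum_j c_j [\tau_j, \mathbf{b}_j^y]$ of $W$ satisfies
$\norm{w} \leq r$, and so
\[
\Bigl| \sum_j c_j f_{\tau_j, \mathbf{b}_j}(y) \Bigr| = |\psi(w)| \leq r.
\]
As this holds for all $y \in Y_\alpha$, the left-hand side
of~\eqref{eq:approx} is at most $r$, proving the claim.

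\emph{Step 3: integration.}
Define $\phi \from V \to k$ by
\[
\phi \Bigl( \sum_j c_j \tau_j(\mathbf{b}_j) \Bigr)
= \int_Y \sum_j c_j f_{\tau_j, \mathbf{b}_j}.
\]
By~\eqref{eq:approx} and Proposition~\ref{propn:integral}, the right-hand
side has absolute value at most $\norm{\sum_j c_j \tau_j(\mathbf{b}_j)}$. In
particular, it is zero whenever $\sum_j c_j \tau_j(\mathbf{b}_j) = 0$. So
$\phi$ is well-defined, linear and contractive. The function associated with
the nullary term $v$ is the constant $\psi[v] = 1$, so $\phi(v) = 1$.
\end{proof}

\begin{thm} \label{thm:model}
In $N_\kappa$, Ingleton's theorem holds over every well-orderable
spherically complete field, and $\D(k)$ holds for every well-orderable field
$k$.
\end{thm}

\begin{proof}
Let $f$ be a contractive functional on a subspace $U$ of a seminormed space
$V$. Define a seminorm on $V \oplus k$ by
\[
\norm{(v, c)} = \inf_{u \in U} \max\bigl( \norm{v - u},\ |c + f(u)| \bigr).
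\]
For all $u \in U$ we have
$1 \leq \max(|f(u)|, |1 + f(u)|) \leq \max(\norm{u}, |1 + f(u)|)$, with
equality when $u = 0$. Hence $\norm{(0, 1)} = 1$, and
Proposition~\ref{propn:one} gives a contractive functional $\phi$ on
$V \oplus k$ with $\phi(0, 1) = 1$. Since $\norm{(u, -f(u))} = 0$, we have
$\phi(u, 0) = f(u)$ for all $u \in U$. Since $\norm{(v, 0)} \leq \norm{v}$,
the extension $v \mapsto \phi(v, 0)$ of $f$ is contractive.

The statement on $\D(k)$ follows by using the trivial absolute value.
\end{proof}

\begin{cor} \label{cor:con}
If ZF is consistent then so is ZF together with all of the following:
\begin{enumerate}
\item countable choice fails
\item $\R$ can be well-ordered
\item $\D(k)$ holds for every well-orderable field, and $\Ing(k)$ for every
well-orderable spherically complete field.
\end{enumerate}
In particular, $\D(\Q)$, $\D(\R)$, $\D(\mathbb{C})$ and the statements
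$\D(\Q_p)$ do not imply the axiom of choice, even jointly.
\end{cor}

\begin{proof}
Take $\kappa = \omega_1$. The forcing adds no reals, so the reals of
$N_\kappa$ are those of $\LL$ and can be well-ordered. The same then holds
for every field of cardinality at most that of $\R$.
\end{proof}

\begin{remark}
Nothing is special about the continuum here. Given an ordinal $\gamma$, take
$\kappa$ greater than the number of sets of rank less than $\gamma$ in
$\LL$. Then no sets of rank less than $\gamma$ are added, so $\D(k)$ holds
in $N_\kappa$ for all fields of such rank.

Some restriction on the meaning of `a particular field' is necessary,
though. Let $K$ be the field of differences over $\Q$ of the family of all
nonempty sets of rank less than $\gamma$ (made disjoint), where $\gamma$ is
least such that this family has no multiple choice function. If there is no
such $\gamma$, let $K = \Q$. This defines a field without parameters, and by
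Proposition~\ref{propn:mc}, $\D(K)$ implies the axiom of choice.
\end{remark}

Morillon~\cite{MorLE} also asked whether $\D(k)$ follows from the same
statement for the prime subfield of $k$, whether in positive characteristic
it follows from the ultrafilter lemma, and whether it follows from the
existence of enough \emph{additive} maps into $k$. All three answers are
negative.

\begin{cor}
In $N_\omega$, the ultrafilter lemma holds and $\D(k)$ holds for every prime
field. For every field $k$ and nonzero element $v$ of a $k$-vector space
$V$, there is an additive map $V \to k$ taking $v$ to $1$. Nevertheless, in
every characteristic there is a field $k$ for which $\D(k)$ fails.
\end{cor}

\begin{proof}
The ultrafilter lemma holds by the theorem of Halpern and
L\'evy~\cite{HaLe}. The next two assertions follow from
Proposition~\ref{propn:one}, applied over the prime field with its trivial
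absolute value. The last follows from Theorem~\ref{thm:main}.
\end{proof}

In characteristic zero, the failure can be seen inside the real line.

\begin{example}
Work in $N_\omega$, and identify $2^\omega$ with the Cantor set in $\R$. If
a polynomial over $\Q$ vanishes at a tuple of distinct elements of $A$, then
by continuity and density it vanishes on a product of infinite sets. So $A$
is algebraically independent.

Let $X_n$ be the set of elements of $A$ whose first $1$ is in position $n$.
The family $(X_n)_{n < \omega}$ has no multiple choice function. For such a
function would be definable using some finite $E \sub A$, and for any $n$
with $X_n \cap E = \emptyset$, continuity and density would make the chosen
subset of $X_n$ infinite.

Let $K \sub \Q(A) \sub \R$ be the field of differences of $(X_n)$. A nonzero
$K$-linear map $\R \to K$ could be normalized to take $1$ to $1$ and then
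restricted to $\Q(A)$, contrary to Remark~\ref{rmk:explicit}. So $\R$, as a
vector space over its subfield $K$, has zero dual.
\end{example}

Theorems~\ref{thm:closed} and~\ref{thm:model} together show where the
strength of the principle lies. Nonzero functionals over all linearly
orderable fields give the full axiom of choice, whereas nonzero functionals
over all well-orderable fields do not even give countable choice.

\end{document}
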